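# A telescoping proof of the Kato–Terashima theorem on partition $q$-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Terashima proved that the partition $q$-series of a reddening mutation loop equals the combinatorial Donaldson–Thomas invariant, up to $q\mapsto q^{-1}$. We give a short proof from the definitions. Each term of each quantum dilogarithm is a mutation weight times a quotient of two monomials in the quantum torus, and the product of these quotients telescopes.

## 1. Introduction

Let $\gamma=(Q;\mathbf m,\varphi)$ be a reddening mutation loop. Its partition $q$-series $\mathcal Z(\gamma)$ is a state sum with one weight for each mutation [KT0, KT]. Keller's combinatorial Donaldson–Thomas invariant $\mathbb E(Q;\mathbf m)$ is a noncommutative product with one quantum dilogarithm for each mutation [Ke]. All definitions are recalled in Section 2.

**Theorem** (Kato–Terashima [KT, Theorem 6.1]). *Every reddening mutation loop $\gamma=(Q;\mathbf m,\varphi)$ is non-degenerate, and*
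$$\mathcal Z(\gamma)=\overline{\mathbb E(Q;\mathbf m)}.$$

**The known proof.** The only earlier proof I know of is the original one. It normal-orders the product of dilogarithms, which produces a quadratic form coupling every pair of mutations. It then matches this form with the exponent in the state sum by proving
$$\sum_t\varepsilon_tk_tk_t^\vee+\langle\psi(0),\psi(T)\rangle=\sum_t\varepsilon_tk_t^2-\sum_{i<j}k_ik_j\langle\alpha_i,\alpha_j\rangle. \tag{$*$}$$
This is [KT, Proposition 6.7], a ten-step computation with sums over the whole mutation sequence. It rests on a four-case induction for the $c$-vectors (Proposition 6.3) and a two-case computation for a "state vector" $\psi(t)$ (Proposition 6.4). The later $q$-binomial version of Kato, Mizuno and Terashima [KMT, §4.2] quotes these three results and again compares exponents.

**What is new.** We replace the global comparison by an identity for a single mutation:
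$$\text{term of the $t$-th dilogarithm}\;=\;(\text{weight of the $t$-th mutation})\cdot y^{-\psi(t)}\,y^{\psi(t-1)}.$$
When these identities are multiplied, adjacent monomials cancel and the theorem follows. The identity $(*)$ and the normal ordering are no longer needed, and no pairing $\langle\alpha_i,\alpha_j\rangle$ between two mutations ever appears. The preliminary facts about $c$-vectors all come from one formula, which treats green and red mutations together.

**Credit.** The state vector and its antiperiodicity are due to [KT]. Writing mutation as a change of basis, with either sign, goes back to [BFZ, FG], and formula (8) below is due to Nakanishi and Zelevinsky [NZ]. We prove all of these facts here. For the non-compact quantum dilogarithm, the related idea of reading local weights as matrix elements of operators appears in [KN, TY].

## 2. Definitions

These are the definitions of [KT], with the green and red cases written together. Put $[a]_+=\max(a,0)$ and $(q)_k=\prod_{i=1}^k(1-q^i)$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Q^n$.

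**Mutation.** Let $Q$ be a quiver on the vertices $1,\dots,n$ without loops or 2-cycles. Frame it by adding frozen vertices $n+1,\dots,2n$ and arrows $i\to n+i$. Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. Mutation at $v\le n$ replaces $b$ by
$$b'_{ij}=\begin{cases}-b_{ij}&\text{if }v\in\{i,j\},\\ b_{ij}+[b_{iv}]_+[b_{vj}]_+-[b_{vi}]_+[b_{jv}]_+&\text{otherwise.}\end{cases}\tag{1}$$
A mutation sequence $\mathbf m=(m_1,\dots,m_T)$ gives skew-symmetric matrices $b(0),\dots,b(T)$ and *$c$-vectors*
$$c_i(t)=\bigl(b_{i,n+1}(t),\dots,b_{i,2n}(t)\bigr)\qquad(1\le i\le n),$$
with $c_i(0)=e_i$. Every $c$-vector is nonzero and lies in $\mathbb N^n$ or $-\mathbb N^n$ [DWZ]. Define the sign $\varepsilon_t=\pm1$ (green or red) and the vector $\alpha_t$ by
$$\alpha_t=\varepsilon_t\,c_{m_t}(t-1)\in\mathbb N^n\setminus\{0\}.$$

A *mutation loop* is a triple $(Q;\mathbf m,\varphi)$, where $\varphi\in S_n$ is an isomorphism from the final unframed quiver to $Q$. The sequence $\mathbf m$ is *reddening* if every $c_i(T)$ lies in $-\mathbb N^n$. In that case there is such an isomorphism satisfying
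$$c_i(T)=-e_{\varphi(i)}\qquad(1\le i\le n),\tag{2}$$
by [BDP]. The *reddening mutation loop* is by definition the loop with this $\varphi$.

The results of [DWZ] and [BDP] are needed to state the theorem, exactly as in [KT]. The proof uses no other cited result.

**The quantum torus.** Define a skew form on $\mathbb Q^n$ by $\langle e_i,e_j\rangle=b_{ij}(0)$. Over the field $\bigcup_{N\ge1}\mathbb Q(q^{1/N})$, take the associative algebra with basis $y^x$ $(x\in\mathbb Q^n)$ and product
$$y^xy^z=q^{\langle x,z\rangle/2}\,y^{x+z}.$$
In particular $y^xy^{-x}=1$ and $y^xy^x=y^{2x}$. The bar is the anti-automorphism that fixes each $y^x$ and sends $q^r$ to $q^{-r}$.

Both sides of the theorem are formal series in the $y^\beta$ with $\beta\in\mathbb N^n$. Each coefficient is a finite sum, because $\alpha_t\in\mathbb N^n\setminus\{0\}$. Negative and fractional exponents will occur only in finite products of monomials.

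**The partition $q$-series.** Fix $\mathbf k=(k_1,\dots,k_T)\in\mathbb N^T$ and put $\beta=\sum_tk_t\alpha_t$. Any vector $s(0)\in\mathbb Q^n$ determines vectors $s(1),\dots,s(T)$ and numbers $k_1^\vee,\dots,k_T^\vee$ as follows. Writing $v=m_t$, $b=b(t-1)$, $s=s(t-1)$ and $s'=s(t)$, we require $s'_i=s_i$ for $i\ne v$, and
$$\varepsilon_tk_t=s_v+s'_v-\sum_{i=1}^n[\varepsilon_tb_{iv}]_+\,s_i,\qquad\quad k_t^\vee=k_t+\sum_{i=1}^n s_i\,b_{iv}.\tag{3}$$
The loop is *non-degenerate* if, for each $\mathbf k$, exactly one $s(0)$ satisfies the boundary condition
$$s_i(T)=s_{\varphi(i)}(0)\qquad(1\le i\le n).\tag{4}$$
Using this $s(0)$, one defines
$$\mathcal Z(\gamma)=\sum_{\mathbf k\in\mathbb N^T}W_1\cdots W_T\;y^{\beta},\qquad W_t=\frac{q^{\varepsilon_tk_tk_t^\vee/2}}{(q^{\varepsilon_t})_{k_t}}.$$

**The dilogarithm product.** Set
$$\mathbb E(z;q)=\sum_{k\ge0}\frac{q^{-k^2/2}}{(q^{-1})_k}z^k,\qquad \mathbb E(Q;\mathbf m)=\mathbb E(y^{\alpha_1};q^{\varepsilon_1})\cdots\mathbb E(y^{\alpha_T};q^{\varepsilon_T}).$$
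Since the bar reverses products,
$$\overline{\mathbb E(Q;\mathbf m)}=\sum_{\mathbf k\in\mathbb N^T}D_T\cdots D_1,\qquad D_t=\frac{q^{\varepsilon_tk_t^2/2}}{(q^{\varepsilon_t})_{k_t}}\,y^{k_t\alpha_t}.\tag{5}$$

## 3. Proof of the theorem

In Steps 1 and 2 we consider the $t$-th mutation, at $v=m_t$, and drop the index $t$. Unprimed $b,c,s,\psi$ refer to time $t-1$, and primed ones to time $t$.

**Step 1. Mutation is a change of basis.** Put $p_v=-2$, and $p_i=[\varepsilon b_{iv}]_+$ for $i\neq v$. Then (1) reads
$$b'_{ij}=b_{ij}+p_ib_{vj}+p_jb_{iv}\qquad(1\le i,j\le 2n).\tag{6}$$
If $v\in\{i,j\}$, this holds because $b_{vv}=0$. Otherwise it is the identity
$$[\varepsilon d]_+\,a-[\varepsilon a]_+\,d=[a]_+[-d]_+-[-a]_+[d]_+$$
for $a=b_{iv}$ and $d=b_{jv}$, which follows on substituting $a=[a]_+-[-a]_+$ and $d=[d]_+-[-d]_+$.

For frozen $j$ we have $p_j=0$, since $\varepsilon c_v\in\mathbb N^n$. So the frozen columns of (6) say that
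$$c'_i=c_i+p_ic_v.\tag{7}$$
By (7) and $\langle c_v,c_v\rangle=0$, the numbers $\langle c_i,c_j\rangle$ also obey the recursion (6). They equal $b_{ij}$ at time $0$, so at all times
$$\langle c_i,c_j\rangle=b_{ij}\qquad(1\le i,j\le n).\tag{8}$$

**Step 2. Factor one dilogarithm term.** Fix $\mathbf k$ and any $s(0)$, and put $\psi(t)=\sum_{i=1}^n s_i(t)c_i(t)$. By (7) and (8), the two relations (3) become
$$\psi-\psi'=\Bigl(s_v+s'_v-\sum_{i\ne v}p_is_i\Bigr)c_v=k\alpha,\qquad \langle\psi,\alpha\rangle=\varepsilon\sum_is_ib_{iv}=\varepsilon(k^\vee-k).\tag{9}$$
Hence $y^{-\psi'}y^{\psi}=y^{k\alpha-\psi}y^{\psi}=q^{\varepsilon k(k-k^\vee)/2}\,y^{k\alpha}$. Multiplying by the scalar $W_t$ gives
$$\boxed{\,D_t=W_t\;y^{-\psi(t)}\,y^{\psi(t-1)}.\,}\tag{10}$$

**Step 3. Telescope.** We have $\psi(0)=s(0)$, and (9) gives $\psi(T)=s(0)-\beta$. Therefore, by (2),
$$2s(0)-\beta=\psi(0)+\psi(T)=\sum_i\bigl(s_{\varphi(i)}(0)-s_i(T)\bigr)e_{\varphi(i)}.$$
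So the boundary condition (4) holds if and only if $s(0)=\beta/2$, and $\gamma$ is non-degenerate. For this solution $\psi(0)=-\psi(T)=\beta/2$, and the product of the identities (10) telescopes:
$$D_T\cdots D_1=W_1\cdots W_T\;y^{-\psi(T)}y^{\psi(0)}=W_1\cdots W_T\;y^{\beta}.$$
Summing over $\mathbf k$ and using (5) gives $\overline{\mathbb E(Q;\mathbf m)}=\mathcal Z(\gamma)$. $\qquad\blacksquare$

## 4. Complements

Nothing in this section is needed for the theorem.

**An example.** Take $Q=(1\to2)$, $\mathbf m=(1,2)$ and $\varphi=\mathrm{id}$. Both mutations are green, with $\alpha_t=e_t$. We have $s(t)=\frac12(k_1,k_2)$ for all $t$, so $k_1^\vee=k_1-k_2/2$ and $k_2^\vee=k_2-k_1/2$. The state vector visits
$$\tfrac12(k_1,k_2),\qquad \tfrac12(-k_1,k_2),\qquad \tfrac12(-k_1,-k_2),$$
and
$$D_2D_1=\frac{q^{(k_1^2+k_2^2-k_1k_2)/2}}{(q)_{k_1}(q)_{k_2}}\,y^{(k_1,k_2)}=W_1W_2\,y^{(k_1,k_2)}.$$

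**Arbitrary loops.** The reddening hypothesis entered only in Step 3, to locate the two ends of the telescoping product. The same argument therefore evaluates every partition $q$-series. Write $[y^\beta]F$ for the coefficient of $y^\beta$ in $F$.

**Proposition.** *Let $\gamma=(Q;\mathbf m,\varphi)$ be any mutation loop, and define a linear map $M$ on $\mathbb Q^n$ by $Me_{\varphi(i)}=c_i(T)$. Then $\gamma$ is non-degenerate if and only if $1-M$ is invertible. In that case, for every $\beta\in\mathbb N^n$,*
$$[y^\beta]\,\mathcal Z(\gamma)=q^{\langle(1-M)^{-1}\beta,\,\beta\rangle/2}\;[y^\beta]\,\overline{\mathbb E(Q;\mathbf m)}.$$

*Proof.* The substitution (7) is invertible, so the $c_i(T)$ form a basis. Hence (4) is equivalent to $\psi(T)=M\psi(0)$, that is, to $(1-M)s(0)=\beta$. This equation has a unique solution for every $\mathbf k$ exactly when $1-M$ is invertible. Telescoping (10) gives
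$$D_T\cdots D_1=W_1\cdots W_T\;y^{\beta-s(0)}y^{s(0)}=q^{-\langle s(0),\beta\rangle/2}\,W_1\cdots W_T\;y^\beta.$$
Now sum over the $\mathbf k$ with $\sum_tk_t\alpha_t=\beta$. $\qquad\blacksquare$

The theorem is the case $M=-1$, where the extra factor is $q^{\langle\beta,\beta\rangle/4}=1$. The formula in the proposition is not stated in [KT], although it can also be derived from $(*)$. For the non-degeneracy criterion, compare Mizuno's determinant formula [Mi].
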